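\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\E}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\can}{\mathcal L^{\mathrm{can}}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sK}{\mathsf K}
\newcommand{\st}{\mathsf t}
\newcommand{\dn}{\downarrow}
\newcommand{\La}{\Lambda}

\begin{document}
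\title[Jordan decomposition, theta correspondence and twisted induction]{Lusztig's Jordan decomposition, theta correspondence and twisted induction for every odd $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For large $q$, Z.~Wang singled out a Jordan decomposition of characters of finite symplectic and orthogonal groups by its compatibility with parabolic induction and the theta correspondence. We construct it for every odd $q$. We prove that it commutes with Lusztig induction from every Levi subgroup, split or not, after an explicit twist on the Levi subgroup. We also compute the values of all irreducible characters at reflections and transvections in terms of its symbols. The main tool is a formula for the Lusztig restriction of the full Weil character.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Lusztig's Jordan decomposition}
Let $k=\mathbb F_q$ with $q$ odd. Let $\xi$ be the quadratic character of $k^\times$, and fix a nontrivial additive character $\psi$. A \emph{space} is a nondegenerate symmetric or symplectic space $V$ over $k$, and $G=G(V)$ is its finite isometry group. Put $\epsilon(V)=\xi((-1)^{n(n-1)/2}\det V)$ if $V$ is symmetric of dimension $n$, and $\epsilon(V)=+$ if $V$ is symplectic. On orthogonal groups write $\sgn_-=\sgn=\det$ and $\sgn_+=1$. In even dimension, $\pi^c$ is the conjugate of $\pi$ by a similitude with nonsquare multiplier.

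The irreducible characters of $G$ fall into series $\E(G,s)$, indexed by semisimple classes in the dual group. Put $C=C_{G^*}(s)$. A \emph{Lusztig correspondence} is a bijection $\CL_s:\E(G,s)\to\E(C,1)$ such that
\begin{equation}\label{LC}
\CL_s(\varepsilon_GR^G_{T^*,s})=\varepsilon_CR^C_{T^*,1}.
\end{equation}
Here $\varepsilon_G=(-1)^{k\text{-rank}}$, and Deligne--Lusztig characters of a disconnected group are induced from its identity component. Such bijections exist \cite{L1,L2,AMR}, but they are not unique.

The eigenvalues of $s$ give $C=C_{\ne}\times C_1\times C_{-1}$, with an extra factor $\{\pm1\}$ for odd orthogonal $G$. The pair $(C_1,C_{-1})$ is of type $(\SO_{\rm odd},\Or_{\rm even})$, $(\Or_{\rm even},\Or_{\rm even})$ or $(\Sp,\Sp)$ according as $G$ is symplectic, even orthogonal or odd orthogonal. Accordingly we write
\[
\CL_s(\pi)=\rho\otimes\pi_1\otimes\pi_{-1}\ (\otimes\,\iota).
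\]
The group $C_{\ne}$ is a product of general linear and unitary groups. Thus $\rho$ assigns a partition $\rho[a]$ to each orbit $[a]\ne[\pm1]$ of $\bar k^\times$ under Frobenius and inversion. Put $\rho^+=\rho$ and $\rho^-[a]=\rho[-a]$. Put $\epsilon_\rho=(-1)^N$, where $N$ is the sum of $|\rho[a]|$ over the unitary factors. Unipotent characters of $\SO_{2a+1}$ and $\Sp_{2a}$ are identified in the usual way, by their multiplicities in Deligne--Lusztig characters.

\subsection{Theta correspondence and Lusztig induction}
Pan \cite{P1,P2} described the theta correspondence in terms of $\CL_s$ up to twists by $\sgn$, and studied the ambiguity of $\CL_s$ in \cite{P4}. Wang \cite[Theorems 1.1 and 6.1]{W1} found one choice that serves all dual pairs at once. His proof uses Gan--Gross--Prasad descent and assumes that $q$ is large enough for Srinivasan's formula \cite{S}. The sequel \cite{W2} works in large characteristic. Pan \cite{P3} proved Srinivasan's formula for all odd $q$ in the even orthogonal case.

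A separate question is whether $\CL_s$ can be chosen to commute with Lusztig induction. This is known for classical groups with connected centre \cite[\S4.7]{GM}, where it rests on Asai's hook and cohook formula \cite{As}. For quadratic unipotent characters and large $q$, the closest work is Waldspurger's \cite{Wal}. For disconnected centre, commutation with \emph{Harish-Chandra} induction is treated by Li--Shan--Zhang \cite{LSZ} for classical groups, and by Arote--Mishra \cite{AM} for all connected groups in characteristic at least $5$.

\subsection{Main results}
Let $\omega_{V,W}$ be the Weil character of $\Or(V)\times\Sp(W)$, normalized as in Section~\ref{s:theta}.

A Levi subgroup of $G$ has the form $L=L_1\times G(V_0)$, where $L_1$ is a product of general linear and unitary groups over extensions of $k$. Let $s=(s_1,s_0)\in L^*$, and regard $L_1^*$ as a Levi subgroup of an even orthogonal group. Let $\eta_1$ and $\eta_*$ be the signs $\epsilon(\cdot)$ of the fixed space of $s_1$ and of its orthogonal complement. Put
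\[
\pi_0^\natural=\begin{cases}
\pi_0^c&\text{if $G$ is symplectic and $\eta_1=-$},\\
\sgn\cdot\pi_0&\text{if $G$ is even orthogonal and $\eta_*=-$},\\
\pi_0&\text{otherwise.}
\end{cases}
\]
If $L$ is a Levi factor of a rational parabolic subgroup, then $\pi_0^\natural=\pi_0$.

\begin{theorem}\label{main}
Let $q$ be any odd prime power. The symplectic and orthogonal groups have a unique family $\can$ of Lusztig correspondences satisfying (1) and (2) below. There $\pi$ and $\pi'$ are irreducible characters of $\Sp(W)$ and $\Or(V)$, and $\dim W=2m$.
\begin{enumerate}
\item For $\dim V$ even, $\pi'\otimes\pi$ occurs in $\omega_{V,W}$ if and only if $\rho'=\rho$, $\pi'_{-1}=\pi_{-1}$, and $\pi_1'$ and $\pi_1$ correspond under theta lifting.
\item For $\dim V$ odd, it occurs if and only if $\rho'=\rho^-$, $\pi'_{-1}=\pi_1$, $\iota'=\xi(-1)^m\pi(-1)$, and $\sgn_{\epsilon(V)\epsilon_\rho}\cdot\pi_{-1}$ and $\pi_1'$ correspond under theta lifting.
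\end{enumerate}
This family commutes with Lusztig induction. For every Levi subgroup $L$ and semisimple $s\in L^*$, with $C_L=C_{L^*}(s)$,
\begin{equation}\label{comm}
\can_s\circ\varepsilon_G\varepsilon_LR_L^G=\varepsilon_C\varepsilon_{C_L}R_{C_L}^C\circ\CL^L_s\qquad\text{on }\mathbb Z\E(L,s).
\end{equation}
Here $\CL^L_s(\varphi\otimes\pi_0)=\CL_{s_1}(\varphi)\otimes\can_{s_0}(\pi_0^\natural)$, where $\CL_{s_1}$ is the unique Lusztig correspondence of $L_1$. For odd orthogonal $G$, the sign $\iota$ on either side is the value of the central character at $-1_V$.
\end{theorem}

Conditions (1) and (2) are those of \cite[Theorem 6.1]{W1}, with $\epsilon_\rho$ counted with multiplicity and $\iota'$ expressed through the central character. The split case of \eqref{comm} is compatibility with parabolic induction. For symplectic groups no choice of Jordan decomposition avoids the twist $\natural$ (Remark~\ref{twist}).

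Theorem~\ref{param} is an explicit form of this result. It extends Asai's formula to all irreducible characters, and gives their normalized values at reflections and transvections.

The proof rests on the next theorem. Let $T=T_d^\eta$, with $\eta=\pm$, be the cyclic torus of order $q^d-\eta$, and let $\xi_T$ be its quadratic character. Write $R_{T,\theta}\pi_0=R^G_{T\times G(V_0)}(\theta\otimes\pi_0)$. Let $\Theta$ be the sum of the theta lifts to all members of a Witt tower, and let $n$ be the dimension of the symmetric space. A bracket $[\,\cdot\,]$ is $1$ if its content holds and $0$ otherwise.

\begin{theorem}\label{TK}
For every odd $q$ and every character $\theta$ of $T$,
\begin{align}
\Theta R_{T,\theta}&=[\theta=1]\,\Theta+\eta^{n+1}R_{T,\theta\xi_T^n}\,\Theta\,\sgn_\eta&&\text{from $\Or$ to $\Sp$},\label{TKO}\\
\Theta R_{T,\theta}&=\eta^n\,\sgn_\eta\bigl([\theta=\xi_T^n]\,\Theta+\eta R_{T,\theta\xi_T^n}\,\Theta\bigr)&&\text{from $\Sp$ to $\Or$}.\label{TKS}
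\end{align}
If \eqref{TKS} lands in the tower of sign $\epsilon$, its last $\Theta$ lands in the tower of sign $\epsilon\eta$.
\end{theorem}

For $\eta=+$ this follows from Kudla's filtration. For $\eta=-$ it is an analogue for nonsplit Levi subgroups. It holds on all class functions, not only on uniform ones.

Our main outside input on the theta correspondence is a theorem of Ma--Qiu--Zou \cite{MQZ}, which holds for all odd $q$. The reduction to unipotent elements in Section~\ref{s:res} is in the spirit of \cite{S}. Reading symbols from central elements along branching, as in Section~\ref{s:cas}, is a Jucys--Murphy idea; its closest relatives are the coloured weight functions of \cite{LSZ}. We neither use nor reprove the Gan--Gross--Prasad results of \cite{W1}.

Sections~\ref{s:sym}--\ref{s:theta} collect what we need on symbols, Lusztig induction and the theta correspondence. Section~\ref{s:res} proves Theorem~\ref{TK}. Section~\ref{s:cas} attaches two symbols to each character, and Section~\ref{s:con} proves Theorem~\ref{main}.

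\section{Symbols}\label{s:sym}

\subsection{Bi-partitions and rows}
A \emph{symbol} is a triple $\La=(\alpha,\beta;\delta)$ of two partitions and an integer, the \emph{defect}. Put
\[
\rk\La=|\alpha|+|\beta|+\lfloor\delta^2/4\rfloor,\qquad\epsilon(\La)=(-1)^{\lfloor\delta/2\rfloor},\qquad\La^t=(\beta,\alpha;-\delta).
\]
Then $\epsilon(\La^t)=(-1)^\delta\epsilon(\La)$. Write $\La^+=\La$ and $\La^-=\La^t$, and let $\st_\pm$ be the linear operator $\La\mapsto\La^\pm$. The \emph{rows} of $\La$ are
\[
A=\{\alpha_i-i+\tfrac{1+\delta}2\}_{i\ge1},\qquad B=\{\beta_i-i+\tfrac{1-\delta}2\}_{i\ge1}.
\]
These are Lusztig's rows, translated and continued to $-\infty$. Define the convergent sum
\[
\kappa(\La)=\sum_{a\in A}q^a-\sum_{b\in B}q^b=-\kappa(\La^t).
\]

Adding a box to $\alpha$ or $\beta$ replaces an entry $x$ by $x+1$. It changes $\kappa$ by $(q-1)q^x$ or $-(q-1)q^x$ respectively. So the increments of $\kappa$ under adding a box and under removing a box locate all ends of runs in $A$ and in $B$. \emph{These two sets of increments therefore determine $\La$.}

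Write $\La\sim\La'$ if $\delta+\delta'=1$ and both $\alpha/\beta'$ and $\alpha'/\beta$ are horizontal strips. This relation is symmetric, and it implies $\epsilon(\La)=\epsilon(\La')$. Put $\sP\La=\sum_{\La'\sim\La}\La'$, a sum that is finite in each rank.

The unique term of least rank is $\La^\dn=(\beta,(\alpha_2,\alpha_3,\dots);1-\delta)$. Its rows are $B+\frac12$ and $(A\setminus\{\max A\})+\frac12$. Hence
\begin{equation}\label{down}
\rk\La-\rk\La^\dn=\alpha_1+\lfloor\delta/2\rfloor,\qquad\kappa(\La^\dn)+q^{1/2}\kappa(\La)=q^{\alpha_1+\delta/2}.
\end{equation}
The successive drops in rank along $\La,\La^\dn,\La^{\dn\dn},\dots$ are
\[
\alpha_1+\lfloor\delta/2\rfloor,\quad\beta_1-\lfloor\delta/2\rfloor,\quad\alpha_2+\lfloor\delta/2\rfloor,\quad\dots
\]
Together with the parity of $\delta$, they determine $\La$.

\subsection{Hooks and cohooks}
Let $f_x$ insert $x$ into a row and let $f_x^*$ delete it. Each gives $0$ if this is impossible, and otherwise carries the sign $(-1)^{\#\{\text{entries}>x\}}$. The $f_x$ anticommute, and $f_xf_y^*+f_y^*f_x=[x=y]$. On pairs of rows, the operators $f^A$ commute with the operators $f^B$. Define
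\[
\sH_d^+=\sum_x(f^A_{x+d}f_x^{A*}+f^B_{x+d}f_x^{B*}),\qquad\sH_d^-=\sum_x(f^B_{x+d}f_x^{A*}+f^A_{x+d}f_x^{B*}).
\]
These add a $d$-hook and a $d$-cohook. Both raise the rank by $d$ and commute with $\st_-$. The second changes $\delta$ by $\pm2$.

\begin{lemma}\label{comb}
$\sP\sH_d^\eta-\eta\,\sH_d^\eta\sP=\st_\eta\sP\st_\eta$.
\end{lemma}
\begin{proof}
Identify partitions with Schur functions. Then $\sH_d^+$ is multiplication by $p_d\otimes1+1\otimes p_d$. The operator $\Gamma=\exp(\sum_jp_j^\perp/j)$ removes a horizontal strip, and its adjoint $\Gamma^*$ adds one. Since $\Gamma p_d=(p_d+1)\Gamma$ and $\Gamma^*p_d=p_d\Gamma^*$, the case $\eta=+$ follows.

Bernstein's formula \cite[I.5, Example 29]{Mac} says that $f:=\sum_xf_x$ acts on partitions as $\Gamma^*\Gamma^{-1}$. Hence $\sP=\st_-\,\mathsf s\,f^B\,\Gamma^A\Gamma^B$, where $\mathsf s$ subtracts $\frac12$ from all entries. We have $[p_j^\perp,f_x]=f_{x-j}$ and $[p_j^\perp,f_x^*]=-f^*_{x+j}$. So $p_j^\perp\otimes1+1\otimes p_j^\perp$ commutes with $\sH_d^-$, and therefore so does $\Gamma^A\Gamma^B$. Also $f^B\sH_d^-+\sH_d^-f^B=f^A$. Thus
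\[
\sP\sH_d^-+\sH_d^-\sP=\st_-\,\mathsf s\,f^A\Gamma^A\Gamma^B=\st_-\sP\st_-.\qedhere
\]
\end{proof}

\section{Lusztig induction}\label{s:ind}

\subsection{Tori and the character formula}
For orthogonal groups we use Lusztig induction as in \cite{DM2}. It is transitive. For semisimple $s\in L$ and unipotent $u\in C_L(s)$, the character formula \cite[Proposition 2.6]{DM2} reads
\begin{equation}\label{char}
({}^*R_L^Gf)(su)={}^*R_{C_L(s)}^{C_G(s)}\bigl(f(s\,\cdot)\bigr)(u).
\end{equation}
By adjunction the same formula holds for $R_L^G$, provided $f$ is supported on elements whose semisimple part is $L$-conjugate to $s$. In that case $R_L^Gf$ is supported on elements whose semisimple part is $G$-conjugate to $s$. Since $q>2$, the Mackey formula \cite{BM} and \eqref{char} show that $R_L^G$ does not depend on the parabolic subgroup.

The torus $T=T_d^\eta$ is a maximal torus of $G(V_T)$, where $\dim V_T=2d$ and, in the symmetric case, $\epsilon(V_T)=\eta$. Every maximal torus is a product of such tori. We have
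\begin{equation}\label{xiT}
\xi_T(-1)=\eta\,\xi(-1)^d.
\end{equation}
The operators $R_{T,\theta}=R_{T,\theta^{-1}}$ commute with one another, with $\sgn$ and with $c$.

Let $\chi$ be the spinor character of $\Or(V)$, normalized on reflections by $\chi(r_v)=\xi((-1)^{\dim V-1}(v,v))$. Then $\chi|_T=\xi_T$, so $\chi R_{T,\theta}=R_{T,\theta\xi_T}\chi$.

\subsection{Lusztig series}
The \emph{spectrum} of $\pi\in\E(G,s)$ is the multiset of eigenvalues of $s$. For symplectic $G$ we omit the eigenvalue $1$ that is always present. A character $\theta$ of $T$ likewise has a spectrum, of size $2d$, and multiplying $\theta$ by $\xi_T$ negates it. The operator $R_{T,\theta}$ takes the union of spectra. A character is \emph{quadratic unipotent} if its spectrum consists of $\pm1$.

Each $\rho$ determines a group $L_\rho\cong C_{\ne}$ of absolute rank $|\rho|$. It also determines a character $\hat\rho$ of $L_\rho$: the unipotent character $\rho$, times the linear character attached to the eigenvalues. This $\hat\rho$ is a linear combination of Deligne--Lusztig characters of pairs $(\prod T_{d_i}^{\eta_i},\prod\theta_i)$ with $\theta_i^2\ne1$ and $\prod\eta_i=\epsilon_\rho$. For $L=L_\rho\times G(V_0)$ put
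\[
I_\rho\pi_0=u_\rho R_L^G(\hat\rho\otimes\pi_0),\qquad u_\rho=\varepsilon_G\varepsilon_L.
\]
Here $u_\rho=(-1)^{|\rho|}\varepsilon_{L_\rho}$, with an extra factor $\epsilon_\rho$ if $G$ is even orthogonal.

We use two results of Lusztig, both for symplectic groups only.
\begin{itemize}
\item[(L1)] The map $(\rho,\pi_0)\mapsto I_\rho\pi_0$, with $\pi_0$ irreducible and quadratic unipotent, is a bijection onto the irreducible characters \cite[Theorem 13.25]{DM1}.
\item[(L2)] The quadratic unipotent characters of $\Sp_{2m}$ are as numerous as the pairs of symbols of total rank $m$ in which the first symbol has odd defect and is taken up to transposition, and the second has even defect \cite{L1,L2}.
\end{itemize}

\section{Theta correspondence}\label{s:theta}

\subsection{Weil representation}
For a symplectic space $\mathbb W$, let $U$ be the irreducible Heisenberg representation with $U(x)U(y)=\psi(\frac12\langle x,y\rangle)U(x+y)$. Let $\Omega$ be G\'erardin's Weil representation, so that $\Omega(g)U(x)\Omega(g)^{-1}=U(gx)$. It is multiplicative in orthogonal sums, and it has the following properties \cite{Ge,T}.
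\begin{itemize}
\item[(W1)] If $g-1$ is invertible and $\dim\mathbb W=2N$, the character value is $\Omega(g)=\xi((-1)^N\det(g-1))$. It depends only on the semisimple part of $g$.
\item[(W2)] On $\GL_N(q^d)$ (for $\eta=+$) and $\mathrm U_N(q^d)$ (for $\eta=-$), the character is
\[
\Omega(g)=\eta^N\xi_T(\det g)(\eta q^d)^{\dim\ker(g-1)},\qquad T=T_d^\eta.
\]
\item[(W3)] If $X\subset\mathbb W$ is totally isotropic, its stabilizer acts on the $U(X)$-fixed vectors by $\xi(\det_X)\otimes\Omega_{X^\perp/X}$.
\end{itemize}
Let $\Omega_{V,W}$ be the restriction of $\Omega_{V\otimes W}$ to $G(V)\times G(W)$. For $V$ symmetric and $\dim W=2m$, we follow \cite{MQZ} and put $\omega_{V,W}(g,h)=\xi(\det g)^m\Omega_{V,W}(g,h)$. The operator $\Theta$ is defined by $\omega$.

Fix an orthogonal Witt tower, with dimensions congruent to $n$ modulo $2$, and put $e=(-1)^n$. The \emph{active} character of $T$ is $1$ on the orthogonal side and $\xi_T^n$ on the symplectic side.

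The \emph{reduced spectrum} $\{\pi\}$ or $\{\theta\}$ is obtained from the spectrum by multiplying it by $e$ on the symplectic side, and then deleting all entries $1$ on either side. Thus $\{\theta\}$ is empty exactly when $\theta$ is active.

\subsection{First occurrence}
Let $F=R_{T_1^+,\theta}$ with $\theta$ active. An irreducible character $\sigma$ is \emph{theta-cuspidal} if it occurs in no $F\pi_0$. Let $\E_l(\sigma)$ be the set of constituents of $F^l\sigma$. These sets partition the irreducible characters of each of the two towers.

\begin{theorem}[{\cite[\S1, Theorem 1.4]{MQZ}}]\label{MQZ}
First occurrence is a bijection $\sigma\leftrightarrow\sigma'$ between the theta-cuspidal characters of the two towers. Members of the sets $\E_l(\sigma)$ correspond only to members of the sets $\E_{l'}(\sigma')$, and conversely.

The sets $\E_l(\sigma)$ and $\E_l(\sigma')$ can be labelled by the bi-partitions of $l$ as follows. The pair $(\alpha,\beta)\otimes(\alpha',\beta')$ has multiplicity $1$ in $\omega$ if $\alpha/\beta'$ and $\alpha'/\beta$ are horizontal strips, and multiplicity $0$ otherwise.
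\end{theorem}

We have interchanged the two partitions of \cite{MQZ}. Suppose $\sigma$ lives on $\Or(V_\sigma)$ and $\sigma'$ on $\Sp(W_\sigma)$. Give their series the defects $\delta=\dim V_\sigma-\dim W_\sigma$ and $1-\delta$. Each irreducible $\pi$ then has a symbol $\lambda(\pi)$, which depends on the chosen tower. On these series $\Theta$ acts as $\sP$. It preserves $\lfloor\dim/2\rfloor-\rk\lambda$, because $\lfloor\delta^2/4\rfloor-\lfloor(1-\delta)^2/4\rfloor=\lfloor\delta/2\rfloor$.

\begin{corollary}\label{first}
Let $\pi$ be irreducible.
\begin{enumerate}
\item The constituents of $\Theta\pi$ share one reduced spectrum. It is empty if $\pi$ is the trivial character of an orthogonal group.
\item The first lift $\pi^\dn$ is irreducible, with symbol $\lambda(\pi)^\dn$. The drops in dimension along $\pi,\pi^\dn,\pi^{\dn\dn},\dots$ determine $\lambda(\pi)$.
\item Let $f\ne0$ be a class function. Let $W$ be the smallest space in the other tower to which some constituent of $f$ lifts. Then the lift of $f$ to $G(W)$ is nonzero.
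\end{enumerate}
\end{corollary}
\begin{proof}
For (1), $F$ preserves reduced spectra. The trivial character lies over the trivial character of the anisotropic kernel, which first occurs in $\Sp_0$. Part (2) follows from Section~\ref{s:sym}. For (3), a symbol $\La$ is determined by $\La^\dn$ and $\rk\La$, so there is no cancellation among first lifts.
\end{proof}

\section{Lusztig restriction of the Weil character}\label{s:res}

In this section $(V,W)$ is a dual pair \emph{in either order}, and $V=V_T\oplus V_0$. Write $W=W_T\oplus W_0$ if this is possible. For $t\in T$ put
\[
\res_tf=({}^*R^{G(V)}_{T\times G(V_0)}f)(t,\cdot),\qquad\ind_tf=R^{G(W)}_{T\times G(W_0)}(|T|1_{\{t\}}\otimes f).
\]
Terms involving $\ind_t$ are zero if $W_0$ does not exist. Put
\[
\mu_W(t,h)=(\eta\xi_T(t))^{\dim W}\xi_T(\det h).
\]
The group $T\times G(W)$ acts on $V_T\otimes W$ through a general linear or unitary group of size $\dim W$. So (W2) gives
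\begin{equation}\label{basic}
\Omega_{V_T,W}(t,h)=\mu_W(t,h)(\eta q^d)^{\dim\ker(th-1)}.
\end{equation}

\begin{theorem}\label{kernel}
\begin{enumerate}
\item For $t\in T$, $g\in G(V_0)$ and $h\in G(W)$,
\begin{equation}\label{ker}
\res_t\Omega_{V,W}(g,h)=\mu_W(t,h)\bigl(\Omega_{V_0,W}(g,h)+\eta\,\mu_{V_0}(t,g)\ind_t\Omega_{V_0,W_0}(g,h)\bigr).
\end{equation}
\item If $\pi\otimes\pi'$ occurs in $\Omega_{V,W}$, then $\{\pi\}=\{\pi'\}$.
\end{enumerate}
\end{theorem}

To deduce Theorem~\ref{TK}, average \eqref{ker} against $\bar\theta(t)$ and pass from $\Omega$ to $\omega$. By \eqref{xiT}, the factor $\xi(\det)^d\xi_T(\det)$ that appears is $\sgn_\eta$.

\begin{proof}
Let $D_t=D_t^{V,W}$ be the left side of \eqref{ker} minus the right side. Since $(-1,-1)$ acts trivially on $V\otimes W$, we have
\begin{equation}\label{minus}
D_{-1}(-g,-h)=D_1(g,h).
\end{equation}

\smallskip\noindent\textbf{Step 1: split tori.}
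Let $\eta=+$. Kudla's filtration \cite[Chapter 3, IV]{MVW}, \cite[Proposition 2.1]{MQZ} writes the Harish-Chandra restriction of $\Omega_{V,W}$ to $\GL_d\times G(V_0)$ as a sum of terms indexed by $0\le j\le d$. With $a\in\GL_d$, these are as follows.
\begin{itemize}
\item The term $j=0$ is $\xi(\det a)^{\dim W}\xi(\det h)^d\,\Omega_{V_0,W}$.
\item The term $j=d$ is induced from $\GL_d\times G(W_0)$. The inducing character is the biregular character of $\GL_d$ times $\Omega_{V_0,W_0}$, twisted by $\xi(\det a)^{\dim W+\dim V_0}\xi(\det g\det h)^d$.
\item The other terms are Harish-Chandra induced from proper Levi subgroups of $\GL_d$.
\end{itemize}
Lusztig restriction to the Coxeter torus $T$ kills the last kind of term. Applied in one variable and evaluated at $t$, it turns the biregular character into $R_T^{\GL_d}(|T|1_{\{t^{\pm1}\}})$. This gives \eqref{ker}. From now on $\eta=-$, so $|T|\ge4$.

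\smallskip\noindent\textbf{Step 2: localization.}
Write $V_0=V_0'\oplus V''$ and $W=W'\oplus W''$. Here $V_0'$ and $W'$ are the sums of the generalized eigenspaces of $g$ and $h$ for the eigenvalues of $t$. Put $V'=V_T\oplus V_0'$, and decompose $g=(g',g'')$ and $h=(h',h'')$ accordingly.

By \eqref{char}, $\res_t$ and $\ind_t$ only vary the unipotent parts on $V'$ and $W'$. For $\ind_t$ we also use Witt cancellation: the elements $(t,s_0)$ conjugate to a given semisimple element form at most one class of $T\times G(W_0)$.

By (W1), the cross terms $\Omega_{V',W''}$ and $\Omega_{V'',W'}$ do not depend on those unipotent parts. By \eqref{basic},
\[
\Omega_{V_T,W''}(t,h'')=\mu_{W''}(t,h''),\qquad\Omega_{V'',W_T}(g'',t)=\mu_{V''}(t,g'').
\]
So the three terms of \eqref{ker} have a common factor, and
\begin{equation}\label{loc}
D_t^{V,W}(g,h)=\mu_{W''}(t,h'')\,\Omega_{V_0',W''}(g',h'')\,\Omega_{V'',W}(g'',h)\,D_t^{V',W'}(g',h').
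\end{equation}

\smallskip\noindent\textbf{Step 3: $D_t=0$ for $t\ne\pm1$.}
By \eqref{loc} we may assume $(V,W)=(V',W')$. Then both factors $\mu$ equal $1$. As $\eta=-$, the centralizers of the semisimple parts are unitary groups $\mathrm U_a(q_0)$ and $\mathrm U_b(q_0)$. The torus $T$ has cycle type $(\ell)$ in $\mathrm U_\ell(q_0)$, where $\ell$ is odd and $q_0^\ell=q^d$.

For unipotent matrices $u,v$ of sizes $a,b$, put $K_{a,b}(u,v)=Q^{\dim\ker(u\otimes v-1)}$. Take $Q=-q_0$. By (W1) and (W2), the Weil character at the elements with unipotent parts $u,v$ is $K_{a,b}(u,v)$ times a sign. This sign is multiplicative in each of $V$ and $W$, so it has the form $\zeta^{ab}$. Formula \eqref{basic} with $b=1$ gives $\zeta^\ell=1$, so $\zeta=1$. Thus \eqref{ker} becomes
\begin{equation}\label{GL}
({}^*R_{T\times G_{a-\ell}}^{G_a}K_{a,b})(1,u;v)=K_{a-\ell,b}(u,v)+(Q^\ell-1)\,R^{G_b}_{T\times G_{b-\ell}}\bigl(1_{\{1\}}\otimes K_{a-\ell,b-\ell}(u,\cdot)\bigr)(v),
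\end{equation}
where $G_a=\mathrm U_a(q_0)$.

We first prove \eqref{GL} when $Q$ is a prime power and $G_a=\GL_a(Q)$. Then $K_{a,b}$ is given by the permutation character on linear maps $\phi:\mathbb F_Q^a\to\mathbb F_Q^b$. Let $X\subset\mathbb F_Q^a$ have dimension $\ell$. The orbits of the unipotent radical of its stabilizer are the pairs
\[
\bigl(\phi|_X,\ \mathbb F_Q^a/X\to\mathbb F_Q^b/\phi(X)\bigr).
\]
Sort them by the rank of $\phi|_X$. Exactly as in Step 1, ranks $0$ and $\ell$ give the two terms of \eqref{GL}, and the other ranks are killed.

For fixed Jordan types, \eqref{GL} is an identity of rational functions in $Q$. Indeed, on unipotently supported functions $R$ is determined by Green polynomials and transitivity, and ${}^*R$ is its adjoint. By Ennola duality \cite{K}, the Green polynomials and centralizer orders of $\mathrm U_a(q_0)$ are obtained by setting $Q=-q_0$. The centralizer orders acquire a sign $(-1)^a$, which is the same for a group and its Levi subgroups. So \eqref{GL} holds in the unitary case.

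\smallskip\noindent\textbf{Step 4: the inductive hypothesis.}
Assume (1) and (2) for all pairs of smaller total dimension, in both orders. By \eqref{loc}, $D_1$ is supported on pairs of unipotent elements. By Step 3,
\[
D(\theta):=|T|^{-1}\sum_t\bar\theta(t)D_t=|T|^{-1}\bigl(D_1+\theta(-1)D_{-1}\bigr).
\]
Call $\theta$ \emph{even} if it agrees with the active character at $-1$. Then $D(\theta)$ is the same for all even $\theta$. Since $|T|\ge4$, there is an even character that is not active.

Write $D(\theta)=M(\theta)-N(\theta)$ according to the two sides of \eqref{ker}, and let $\pi_0\otimes\pi'$ be irreducible. Its coefficient in $M(\theta)$ is $\langle\Omega_{V,W},R_{T,\theta}\pi_0\otimes\pi'\rangle$. By Corollary~\ref{first}(1), this is nonzero for at most one value of $\{\theta\}$. By induction, its coefficient in $N(\theta)$ vanishes unless $\{\pi'\}=\{\theta\}\cup\{\pi_0\}$. Comparing an active and a non-active even character, we get:
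\begin{equation}\label{sub}
\text{if $\theta$ is even and $\pi_0\otimes\pi'$ occurs in $D(\theta)$, then $\{\pi_0\}\subset\{\pi'\}$.}
\end{equation}

\smallskip\noindent\textbf{Step 5: proof of (2).}
Call a pair of maximal tori $(S,S')$ \emph{bad} if $\langle\Omega_{V,W},R_S\vartheta\otimes R_{S'}\vartheta'\rangle\ne0$ for some $\vartheta,\vartheta'$ with $\{\vartheta\}\ne\{\vartheta'\}$. The part of a regular character with a given spectrum is a combination of Deligne--Lusztig characters with that spectrum \cite[7.5]{DL}. Since $\Omega_{V,W}$ is a true character, it suffices to show that no bad pair exists.

Let $(S,S')$ be bad. By Step 1 and induction, no factor of $S$ or $S'$ has $\eta=+$. Write $S=T\times S_0$. The term $N$ does not contribute to a pairing with unequal reduced spectra. So $D_1$ pairs nontrivially with the product of the Green functions of $S_0$ and $S'$.

Take $f=R_{S_0}\vartheta_0\otimes R_{S'}\vartheta'$, with all factors of $\vartheta_0$ and $\vartheta'$ even. We claim that $\langle D(\theta),f\rangle\ne0$ for even $\theta$. If $n$ is even, \eqref{minus} shows that $D_1$ and $D_{-1}$ contribute equally. If $n$ is odd, $f$ vanishes on the support of $D_{-1}$. This proves the claim.

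If $S_0\ne1$, we can take $\vartheta'$ active and $\vartheta_0$ non-active, contradicting \eqref{sub}. So $S$ has at most one factor, and by symmetry so has $S'$. In particular there is at most one bad pair up to conjugacy.

Now take $V$ to be the symplectic member. If $V=0$, then (2) is clear. So $S=T$ and $V_0=0$, and $D_1$ is a function on $\Or(W)$. If $D_1$ pairs nontrivially with $R_{S''}1$, then $(T,S'')$ is bad, as one sees by taking $\theta$ even and non-active. So this happens for exactly one class of tori $S''$.

The trivial character of $\SO(W)$ is a combination of all the $R_{S''}1$ with positive coefficients. Hence $\langle D_1,\nu\rangle\ne0$ for $\nu=\xi(\det)^{\dim V/2}$. By \eqref{minus}, $\langle D(\theta),\nu\rangle\ne0$ whenever $\theta(-1)=\nu(-1)$. Choose such a $\theta$ that is not active. Then $\nu$ does not occur in $N(\theta)$, because $\{\nu\}$ is empty. It does not occur in $M(\theta)$ either, by Corollary~\ref{first}(1), since $\nu$ is the trivial character in the normalization $\omega$. This contradiction proves (2).

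\smallskip\noindent\textbf{Step 6: proof of (1).}
By (2), $\pi_0\otimes\pi'$ can occur in $M(\theta)$ or $N(\theta)$ only if $\{\pi'\}=\{\theta\}\cup\{\pi_0\}$. This fails for one of our two even characters. So $D(\theta)=0$ for even $\theta$. The supports of $D_1$ and $D_{-1}$ are disjoint unless $V_0=W=0$, in which case $D(1)=2D_1/|T|$. Hence $D_1=D_{-1}=0$.
\end{proof}

\section{Reflections and transvections}\label{s:cas}

\subsection{Two central elements}
For $\Or(V)$ with $\dim V=n$, sum over all reflections $r$ and put
\[
z_1=q^{(1-n)/2}\sum_rr,\qquad z_{-1}=q^{(1-n)/2}\sum_r\chi(r)r.
\]
For $\Sp(W)$ with $\dim W=2m$, let $\tau_{w,a}(x)=x+2a\langle w,x\rangle w$. Let $\gamma=q^{-1/2}\sum_{x\in k}\psi(x^2)$, so that $\gamma^2=\xi(-1)$. Sum over all $w\in W$ and $a\in k^\times$ and put
\[
z_1=\frac1{(q-1)q^m}\sum\tau_{w,a},\qquad z_{-1}=\frac{\bar\gamma}{(q-1)q^m}\sum\xi(a)\tau_{w,a}.
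\]
These elements are central in the group algebra. Write $z_j(\pi)$ for the scalar by which $z_j$ acts on an irreducible $\pi$.

\begin{lemma}\label{capelli}
Let $V$ be symmetric with $\epsilon=\epsilon(V)$, and let $\pi\otimes\pi'$ occur in $\omega_{V,W}$. Then $z_{-1}(\pi)=\epsilon z_{-e}(\pi')$. Moreover,
\begin{align*}
\epsilon z_e(\pi')+q^{1/2}z_1(\pi)&=q^{n/2-m}&&\text{if }\pi'=\pi^\dn,\\
z_1(\pi)+q^{1/2}\epsilon z_e(\pi')&=q^{m+(1-n)/2}&&\text{if }\pi=\pi'^\dn.
\end{align*}
\end{lemma}
\begin{proof}
For $b\in k$ put $Z_b=\sum_{(v,v)=b}\sum_wU(v\otimes w)$, and put $Z=\sum_bZ_b$.

For anisotropic $v$ we have $\omega(r_v)=q^{-m}\sum_wU(v\otimes w)$. Indeed, both sides intertwine $U(x)$ with $U(r_vx)$, and they have the same nonzero trace by (W1). So, with $c_0=(q-1)q^{m+(n-1)/2}$,
\begin{equation}\label{refl}
Z-Z_0=c_0z_1^{\Or},\qquad\sum_{b\ne0}\xi(b)Z_b=\xi(-1)^{n-1}c_0z_{-1}^{\Or}.
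\end{equation}

Let $w\ne0$, and choose $w^*$ with $\langle w,w^*\rangle=1$. Let $H_0$ be the space fixed by $U(V\otimes w)$. The Weil representation is the direct sum of the spaces $U(y\otimes w^*)H_0$ for $y\in V$. On such a space $U(v\otimes w)$ acts by $\psi((v,y))$. By (W3), $\tau_{w,a}$ is trivial on $H_0$, so it acts on this space by $\psi(a(y,y))$. Completing the square gives
\[
\mathfrak G_a\,\omega(\tau_{w,a})=\sum_v\psi\bigl(-(v,v)/4a\bigr)U(v\otimes w),\qquad\mathfrak G_a=\sum_v\psi\bigl(-(v,v)/4a\bigr).
\]
This also holds for $w=0$. The Gauss sum $\mathfrak G_a$ is $\epsilon q^{n/2}$ for even $n$, and $\epsilon q^{n/2}\bar\gamma\xi(a)$ for odd $n$. Summing over $w$, we get
\[
\mathfrak G_a\sum_w\omega(\tau_{w,a})=\sum_b\psi(-b/4a)Z_b.
\]

Sum this over $a\ne0$ with weight $\xi(a)$. We have $\sum_a\xi(a)\psi(-b/4a)=q^{1/2}\bar\gamma\xi(b)$, with $\xi(0)=0$. So \eqref{refl} gives $\epsilon z_{-e}^{\Sp}=z_{-1}^{\Or}$. Summing with weight $1$ gives
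\[
\epsilon z_e^{\Sp}+q^{-1/2}z_1^{\Or}=q^{-m-n/2}Z_0,\qquad\text{hence}\qquad\epsilon z_e^{\Sp}+q^{1/2}z_1^{\Or}=q^{-m-n/2}Z.
\]

For $w\ne0$, the operator $\sum_vU(v\otimes w)$ is a multiple of the projection onto $H_0$. By (W3), $\Or(V)$ acts on $H_0$ through $\omega_{V,w^\perp/w}$. So if $\pi'=\pi^\dn$, only $w=0$ contributes to $Z$ on the $\pi$-isotypic part, and $Z=q^n$ there. In the same way, if $\pi=\pi'^\dn$, only $v=0$ contributes to $Z_0$ on the $\pi'$-isotypic part, and $Z_0=q^{2m}$ there.
\end{proof}

\begin{lemma}\label{one}
Fix the orthogonal tower, of sign $\epsilon$. Then $\kappa(\lambda(\pi))$ equals $z_1(\pi)$ on the orthogonal side and $\epsilon z_e(\pi)$ on the symplectic side. On each series, $F$ acts as $\sH_1^+$.
\end{lemma}
\begin{proof}
Let $y(\pi)$ be the difference of the two numbers in the first assertion. In both first-lift identities of Lemma~\ref{capelli}, the exponent on the right is $\alpha_1+\delta/2$, taken for the character being lifted. So \eqref{down} gives $y(\pi^\dn)=-q^{1/2}y(\pi)$. Repeated first lifts end in a cycle $\sigma\leftrightarrow\sigma'$. Hence $y=0$.

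Put $\Delta=F-\sH_1^+$. By Theorem~\ref{TK} and Lemma~\ref{comb}, $\Delta$ commutes with $\Theta$. We show by induction on $l\ge1$, in both towers at once, that $\Delta\pi_0=0$ for $\pi_0\in\E_{l-1}(\sigma)$.

By induction, $\Delta\pi_0$ has zero lift to $\E_{l'}(\sigma')$ for $l'<l$. By Corollary~\ref{first}(3), it therefore involves only symbols with $\alpha=\varnothing$. Its lift to $\E_l(\sigma')$ is then a combination of bi-partitions $(\beta,\varnothing)$ with $\beta\ne\varnothing$. But that lift lies in the image of $\Delta$, so it involves only bi-partitions with empty first part. It must vanish, and so $\Delta\pi_0=0$.
\end{proof}

\subsection{The two symbols of a character}
Put $F_1=R_{T_1^+,1}$ and $F_{-1}=R_{T_1^+,\xi}$, with adjoints $F_j^*$. Consider the sets of numbers $z_j(\pi_1)-z_j(\pi)$, where $\pi_1$ runs over the constituents of $F_j\pi$, respectively of $F_j^*\pi$. We say that $\La_j(\pi)=\La$ if these are the sets of increments of $\kappa$ under adding, respectively removing, a box of $\La$. By Section~\ref{s:sym}, there is at most one such $\La$.

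\begin{proposition}\label{two}
Every irreducible $\pi$ has symbols $\La_1(\pi)$ and $\La_{-1}(\pi)$, and $z_j(\pi)=\kappa(\La_j(\pi))$. Twisting by $\sgn$ transposes both symbols, $\chi$ exchanges them, and $c$ transposes only $\La_{-1}$.

For $\pi$ on $\Or(V)$ and $\pi'$ on $\Sp(W)$, relative to a tower of sign $\epsilon$, we have $\lambda(\pi)=\La_1(\pi)$ and $\lambda(\pi')=\La_e(\pi')^\epsilon$. If $\pi\otimes\pi'$ occurs in $\omega_{V,W}$, then $\La_{-1}(\pi)=\La_{-e}(\pi')^\epsilon$.
\end{proposition}
\begin{proof}
Lemma~\ref{one} gives $\La_1(\pi)=\lambda(\pi)$ on orthogonal groups. On symplectic groups it gives $\La_e(\pi')=\lambda(\pi')^\epsilon$ for both values of $e$.

Twisting by $\chi$ exchanges $z_1$ with $z_{-1}$ and $F_1$ with $F_{-1}$. So $\La_{-1}(\pi)=\lambda(\chi\pi)$ on orthogonal groups. Both $\sgn$ and $c$ commute with the $F_j$. The first negates both $z_j$, and the second negates only $z_{-1}$. This proves everything but the last sentence.

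By Theorem~\ref{TK}, $\Theta$ intertwines $F_{-1}$ on the orthogonal side with $F_{-e}$ on the symplectic side, in both directions. Hence it also intertwines their adjoints. All these operators have nonnegative matrices.

So each constituent of $F_{-e}\pi'$, being contained in $F_{-e}\Theta\pi=\Theta F_{-1}\pi$, corresponds to a constituent of $F_{-1}\pi$. The converse holds too, and likewise for the adjoints. By the first identity of Lemma~\ref{capelli}, the sets of increments for $\pi$ are $\epsilon$ times those for $\pi'$. This gives the last sentence.
\end{proof}

\section{The canonical Lusztig correspondence}\label{s:con}

\subsection{An explicit parametrization}
Call $(\rho,\La_1,\La_{-1})$ \emph{admissible} for $V$ if the following three conditions hold.
\begin{itemize}
\item The defects are (odd, even) if $V$ is symplectic, and both have the parity of $\dim V$ if $V$ is symmetric.
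\item $|\rho|+\rk\La_1+\rk\La_{-1}=\lfloor\dim V/2\rfloor$.
\item $\epsilon_\rho\,\epsilon(\La_1)\,\epsilon(\La_{-1})=\epsilon(V)$.
\end{itemize}
Below, the notation $\pi_{\rho,\La_1,\La_{-1}}$ is extended linearly in each subscript.

\begin{theorem}\label{param}
For every odd $q$ there is a bijection $(\rho,\La_1,\La_{-1})\mapsto\pi=\pi_{\rho,\La_1,\La_{-1}}$ from the admissible triples onto the irreducible characters of $G(V)$, with the following properties.
\begin{enumerate}
\item $\La_j(\pi)=\La_j$. In particular $z_j(\pi)=\kappa(\La_j)$ for $j=\pm1$.
\item Let $V$ be symmetric, $\epsilon=\epsilon(V)$ and $e=(-1)^{\dim V}$. Then $\pi\otimes\pi_{\rho',\La'_1,\La'_{-1}}$ occurs in $\omega_{V,W}$ if and only if
\[
\rho'=\rho^e,\qquad(\La'_{-e})^\epsilon=\La_{-1},\qquad(\La'_e)^\epsilon\sim\La_1.
\]
The multiplicity is then one.
\item Let $T=T_d^\eta$ and $\sK=\st_\eta\sH_d^\eta$. Let $u=\eta$ for symplectic groups and $u=1$ otherwise. Then
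\[
R_{T,\theta}\pi=\begin{cases}
\pi_{\rho,\,\sK\La_1,\,\La_{-1}^\eta}&\text{if }\theta=1,\\
u\,\pi_{\rho,\,\La_1^\eta,\,\sK\La_{-1}}&\text{if }\theta=\xi_T,\\
\sum_{\rho'}u_\rho u_{\rho'}m_{\rho'}\,\pi_{\rho',\,\La_1^\eta,\,\La_{-1}^\eta}&\text{if }\theta^2\ne1.
\end{cases}
\]
In the last line, $\sum m_{\rho'}\rho'$ is the Lusztig induction of $1_T\otimes\rho$, taken in the factor belonging to the eigenvalues of $\theta$.
\item Whenever the twists are defined,
\[
\sgn\cdot\pi=\pi_{\rho,\La_1^t,\La_{-1}^t},\qquad\pi^c=\pi_{\rho,\La_1,\La_{-1}^t},\qquad\chi\cdot\pi=\pi_{\rho^-,\La_{-1},\La_1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Quadratic unipotent characters.}
By Theorem~\ref{kernel}(2), $\Theta$ preserves this class of characters. If two pairs of symbols are related as in (2), and the ranks are as required on both sides, then one pair is admissible exactly when the other is. Indeed, $\sim$ preserves $\epsilon(\La)$, and exactly one of the $\La_j'$ has odd defect.

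Order spaces by $\dim V$ in the symmetric case and by $\dim V+\frac12$ in the symplectic case. Every admissible pair, except that of the zero symmetric space, \emph{descends}. By this we mean that, after a twist by a linear character, it is related as in (2) to an admissible pair for a smaller space. This follows from \eqref{down}.
\begin{itemize}
\item For symplectic $V$, take $e=1$ and choose $\epsilon$ so that $\La_1^\epsilon$ has positive defect.
\item For odd symmetric $V$, use $\sgn$ to make the defect of $\La_1$ positive.
\item For even symmetric $V\ne0$, use $\chi$ and $\sgn$ to make $\alpha_1+\delta/2>0$ for $\La_1$.
\end{itemize}
By induction, Theorem~\ref{MQZ} and Proposition~\ref{two}, every admissible pair is $(\La_1(\pi),\La_{-1}(\pi))$ for some quadratic unipotent $\pi$. For symplectic groups, the count (L2) now shows that $\pi\mapsto(\La_1(\pi),\La_{-1}(\pi))$ is a bijection onto the admissible pairs.

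A quadratic unipotent character of $\Or(V)$ lifts to a symplectic group, so its pair is admissible. Two such characters with the same pair have first lifts with the same pair. These lifts are equal, so the characters are equal by Corollary~\ref{first}(3). This proves the bijection and (1), (2), (4) for empty $\rho$.

\smallskip\noindent\textbf{Hooks and cohooks.}
Let $\theta^2=1$, and let $R'_{T,\theta}$ be the operator claimed in (3), acting on quadratic unipotent characters. It preserves admissibility. We check that it satisfies \eqref{TKO} and \eqref{TKS}.

List the symbols in the order $(\La_1,\La_{-1})$ on the orthogonal side and $(\La_e,\La_{-e})$ on the symplectic side. Let $\st_\pm$ act on both symbols, so that $\sgn_\eta=\st_\eta$. By (2), $\Theta$ is $\st_\epsilon(\sP\otimes1)$ from a tower of sign $\epsilon$, and $(\sP\otimes1)\st_\epsilon$ towards it. With $\sH=\sH_d^\eta$, the operator $R'$ is as follows.
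\[
\begin{array}{c|cc}
&\theta\text{ active}&\theta\text{ not active}\\\hline
\Or&\st_\eta(\sH\otimes1)&\st_\eta(1\otimes\sH)\\
\Sp&\eta^n\,\st_\eta(\sH\otimes1)&\eta^{n+1}\,\st_\eta(1\otimes\sH)
\end{array}
\]
Substitute these in \eqref{TKO} and \eqref{TKS}. For active $\theta$ both identities reduce to Lemma~\ref{comb}. For the other $\theta$ both hold because $\sH$ commutes with transposition.

So $\Theta$ intertwines the differences $\Delta=R-R'$, up to signs and twists by $\sgn$. These differences are also permuted by $\sgn$ and $\chi$. Suppose that some $\Delta\pi_0$ is a nonzero function on $G(V)$, with $V$ minimal. After a twist, one of its constituents descends. By Corollary~\ref{first}(3), $\Delta\pi_0$ then has a nonzero lift to a smaller space. That lift lies in the image of some $\Delta$, contradicting minimality. Hence $R=R'$.

\smallskip\noindent\textbf{General characters.}
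Put $J_\rho=I_\rho$ on symplectic groups and $J_\rho=I_\rho\,\sgn_{\epsilon_\rho}$ on orthogonal groups, both acting on quadratic unipotent functions. Expand $\hat\rho$ in Deligne--Lusztig characters and apply Theorem~\ref{TK} to each torus factor. The resulting sign $\epsilon_\rho^{n+1}$ is the ratio of the two constants $u_\rho$. So, in both directions,
\begin{equation}\label{J}
\Theta J_\rho=J_{\rho^e}\Theta.
\end{equation}

Let $J=\bigoplus_\rho J_\rho$. The two directions of $\Theta$ are adjoint, so $\Theta$ also intertwines $J^*$, and hence $JJ^*$ and $J^*J$. By (L1), these two products are the identity on the symplectic side. Since $\Theta$ is injective by Corollary~\ref{first}(3), they are the identity on the orthogonal side as well.

Thus $J_\rho\pi_0$ is a virtual character of norm one. By \eqref{J} its theta lift is a nonzero true character, so $J_\rho\pi_0$ is irreducible. Hence (L1) holds for orthogonal groups too.

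By \eqref{J} and Corollary~\ref{first}(2), $J_\rho$ preserves $\lambda$. It multiplies the sign of the orthogonal tower by $\epsilon_\rho$. Using Proposition~\ref{two} and $\chi I_\rho=I_{\rho^-}\chi$, we obtain
\[
\La_j(I_\rho\pi_0)=\La_j(\pi_0)^{\epsilon_\rho}\qquad(j=\pm1)
\]
for all groups. Define
\[
\pi_{\rho,\La_1,\La_{-1}}=I_\rho\,\pi_{\varnothing,\La_1^{\epsilon_\rho},\La_{-1}^{\epsilon_\rho}}.
\]
This is a bijection satisfying (1) and (4), and \eqref{J} gives (2). The first two lines of (3) follow because $R_{T,\theta}$ commutes with $I_\rho$. The third follows from transitivity, since $\epsilon_{\rho'}=\eta\epsilon_\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem~\ref{param}(3), $\rk\La_j$ is half the multiplicity of $j$ in the spectrum. So the unipotent characters are those with $\rho$ empty and $\rk\La_{-1}=0$. Write $\upsilon_X$ for the one with $\La_1=X$. For odd defect we take $\epsilon(X)=+$, and we use the same notation on $\Sp_{2a}$ and, by restriction, on $\SO_{2a+1}$.

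On all these groups $R_{T,1}\upsilon_X=\upsilon_{\sK X}$, which is Asai's formula. In particular, the notation agrees with the usual identification between $\Sp_{2a}$ and $\SO_{2a+1}$.

\smallskip\noindent\textbf{Definition of $\can$.}
Send $\pi=\pi_{\rho,\La_1,\La_{-1}}$ to $\rho\otimes\upsilon_X\otimes\upsilon_Y$, with the extra sign $\iota=\pi(-1)$ for odd orthogonal groups. The symbols $X$ and $Y$ are given by
\[
\begin{array}{c|ccc}
G&\Sp&\Or_{\rm even}&\Or_{\rm odd}\\\hline
X&\La_1^{\epsilon(\La_1)}&\La_1&\La_1^{\epsilon(\La_1)}\\[2pt]
Y&\La_{-1}^{\epsilon_\rho}&\La_{-1}^{\epsilon_\rho\epsilon(V)}&\La_{-1}^{\epsilon(\La_{-1})}
\end{array}
\]
By admissibility this is a bijection onto $\bigsqcup_{(s)}\E(C_{G^*}(s),1)$. In the odd orthogonal case $(\rho,X,Y)$ determines the pair $\{\pi,\sgn\cdot\pi\}$, and $\iota$ separates its two members.

\smallskip\noindent\textbf{Compatibility with Lusztig induction.}
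We rewrite Theorem~\ref{param}(3) in terms of $(X,Y)$. For $\eta=+$ there are no transpositions. For $\eta=-$, leaving aside the action on $\rho$ and its sign $u_\rho u_{\rho'}$, we get
\[
\begin{array}{c|ccc}
&\theta=1&\theta=\xi_T&\theta^2\ne1\\\hline
\Sp&(\sK X,Y^t)&-(X,\sK Y)&(X,Y)\\
\Or_{\rm even}&(\sK X,Y)&(X^t,\sK Y^t)&(X^t,Y^t)\\
\Or_{\rm odd}&(\sK X,Y)&(X,\sK Y)&(X,Y)
\end{array}
\]
By Theorem~\ref{param}(4), the transpositions are exactly the twist $\natural$.

The sign in each entry is $\varepsilon_G\varepsilon_L\varepsilon_C\varepsilon_{C_L}$. For $\theta^2\ne1$ this follows from the definition of $u_\rho$. For $\theta^2=1$, note that adding $V_T$ multiplies $\varepsilon$ by $(-1)^d\eta$ for an even orthogonal group, and by $(-1)^d$ for the other types. Lusztig induction also preserves the central character. This proves \eqref{comm} for $L_1=T$.

The twists commute with Lusztig induction, so iteration proves \eqref{comm} whenever $L_1$ is a torus. Taking $\dim V_0\le1$ gives \eqref{LC}. Hence $\can$ maps each $\E(G,s)$ onto $\E(C,1)$ and is a Lusztig correspondence.

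For general $L_1$, the space $\mathbb C\E(L_1,s_1)$ is spanned by Deligne--Lusztig characters of pairs $(\prod T_{d_i}^{\eta_i'},\prod\theta_i)$. Every such pair satisfies $\prod_{\theta_i=1}\eta'_i=\eta_1$ and $\prod_{\theta_i\ne1}\eta'_i=\eta_*$. So the twist is the same for all of them, and \eqref{comm} follows by transitivity.

\smallskip\noindent\textbf{Compatibility with the theta correspondence.}
As in Theorem~\ref{param}(2), primes now refer to the symplectic character. For unipotent characters, that statement says that $\upsilon_Z$ on an even orthogonal group corresponds to $\upsilon_{Z'}$ on a symplectic group exactly when $Z\sim Z'^{\,\epsilon(Z)}$.

Let $\dim V$ be even and $\rho'=\rho$. The condition $(\La'_{-1})^\epsilon=\La_{-1}$ means $Y'=Y$. When it holds, admissibility gives $\epsilon\,\epsilon(\La_1')=\epsilon(\La_1)$. So $(\La_1')^\epsilon=X'^{\,\epsilon(X)}$, and condition (1) of Theorem~\ref{main} follows.

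Let $\dim V$ be odd and $\rho'=\rho^-$. Put $Z=Y'^{\,\epsilon\epsilon_\rho}=(\La'_{-1})^\epsilon$. If the two characters correspond, then $Y=X'$ and $Z\sim X^{\epsilon(Z)}$. Also $\iota=\xi(-1)^m\pi'(-1)$, because $(-1,-1)$ acts on $\omega_{V,W}$ by $\xi(-1)^m$.

Conversely, assume these three conditions. Exactly one of $\pi$ and $\sgn\cdot\pi$ has $\La_1=X^{\epsilon(Z)}$. For that one, admissibility forces $\La_{-1}=(\La_1')^\epsilon$, so it corresponds to $\pi'$. The condition on $\iota$ shows that it is $\pi$. This proves condition (2).

\smallskip\noindent\textbf{Uniqueness.}
Let $\CL'$ be another family satisfying (1) and (2), and put $\phi=\CL'^{-1}\circ\can$. Then $\phi$ preserves Lusztig series, and hence central characters of symplectic groups. So it preserves the theta correspondence.

It also preserves $\rho$. Indeed, by \eqref{LC} the characters $\CL'(\pi)$ and $\can(\pi)$ have the same nonzero uniform projection, and $\rho$ is uniform. By Corollary~\ref{first}(2), applied to towers of both parities, $\phi$ preserves both symbols of each symplectic character. So $\phi$ is the identity on symplectic groups. By Corollary~\ref{first}(3), it is the identity on orthogonal groups as well. \qed

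\begin{remark}\label{twist}
Let $\pi_0$ be a constituent of $R_{T_1^+,\xi}1$ on $\Sp_2$. It has degree $(q+1)/2$, and its symbol $\La_{-1}$ differs from its transpose. By Theorem~\ref{param}(3), the virtual characters $R_{T_1^+,1}\pi_0$ and $R_{T_1^-,1}\pi_0$ of $\Sp_4$ have no common constituent. On the dual side, $(1+\mathrm{St})\otimes\upsilon_Y$ and $(1-\mathrm{St})\otimes\upsilon_Y$ have the same constituents. So no Jordan decomposition satisfies \eqref{comm} with the same labelling of $\pi_0$ in both Levi subgroups. Compare the twist of regular unipotent classes under Lusztig restriction studied by Bonnaf\'e \cite{B}.
\end{remark}

\begin{thebibliography}{MVW}
\bibitem[AM]{AM} P. Arote, M. Mishra, \emph{Pinned Jordan decomposition and Harish--Chandra induction for finite reductive groups}, arXiv:2605.03036.
\bibitem[As]{As} T. Asai, \emph{Unipotent class functions of split special orthogonal groups $SO^+_{2n}$ over finite fields}, Comm. Algebra 12 (1984).
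\bibitem[AMR]{AMR} A.-M. Aubert, J. Michel, R. Rouquier, \emph{Correspondance de Howe pour les groupes r\'eductifs sur les corps finis}, Duke Math. J. 83 (1996).
\bibitem[B]{B} C. Bonnaf\'e, \emph{\'El\'ements unipotents r\'eguliers des sous-groupes de Levi}, Canad. J. Math. 56 (2004).
\bibitem[BM]{BM} C. Bonnaf\'e, J. Michel, \emph{Computational proof of the Mackey formula for $q>2$}, J. Algebra 327 (2011).
\bibitem[DL]{DL} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem[DM1]{DM1} F. Digne, J. Michel, \emph{Representations of finite groups of Lie type}, Cambridge Univ. Press, 1991.
\bibitem[DM2]{DM2} F. Digne, J. Michel, \emph{Groupes r\'eductifs non connexes}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
\bibitem[GM]{GM} M. Geck, G. Malle, \emph{The character theory of finite groups of Lie type}, Cambridge Univ. Press, 2020.
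\bibitem[Ge]{Ge} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977).
\bibitem[K]{K} N. Kawanaka, \emph{Generalized Gelfand--Graev representations and Ennola duality}, Adv. Stud. Pure Math. 6 (1985).
\bibitem[LSZ]{LSZ} P. Li, P. Shan, J. Zhang, \emph{Categorical action for finite classical groups and its applications: characteristic 0}, arXiv:2311.15229.
\bibitem[L1]{L1} G. Lusztig, \emph{Irreducible representations of finite classical groups}, Invent. Math. 43 (1977).
\bibitem[L2]{L2} G. Lusztig, \emph{On the representations of reductive groups with disconnected centre}, Ast\'erisque 168 (1988).
\bibitem[MQZ]{MQZ} J.-J. Ma, C. Qiu, J. Zou, \emph{Generic Hecke algebra and theta correspondence over finite fields}, arXiv:2208.00431.
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.
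\bibitem[MVW]{MVW} C. M\oe glin, M.-F. Vign\'eras, J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, 1987.
\bibitem[P1]{P1} S.-Y. Pan, \emph{Howe correspondence of unipotent characters for a finite symplectic/even-orthogonal dual pair}, arXiv:1901.00623.
\bibitem[P2]{P2} S.-Y. Pan, \emph{Lusztig correspondence and Howe correspondence for finite reductive dual pairs}, arXiv:1906.01158.
\bibitem[P3]{P3} S.-Y. Pan, \emph{Decomposition of the uniform projection of the Weil character}, arXiv:2007.15768.
\bibitem[P4]{P4} S.-Y. Pan, \emph{On the unicity and the ambiguity of Lusztig parametrizations for finite classical groups}.
\bibitem[S]{S} B. Srinivasan, \emph{Weil representations of finite classical groups}, Invent. Math. 51 (1979).
\bibitem[T]{T} T. Thomas, \emph{The character of the Weil representation}, J. London Math. Soc. 77 (2008).
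\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{Une conjecture de Lusztig pour les groupes classiques}, M\'em. Soc. Math. Fr. 96 (2004).
\bibitem[W1]{W1} Z. Wang, \emph{Lusztig's Jordan decomposition and a finite field instance of relative Langlands duality}, arXiv:2406.17514.
\bibitem[W2]{W2} Z. Wang, \emph{Rational wavefront sets and the descent method for finite classical groups}, arXiv:2606.09230.
\end{thebibliography}
\end{document}
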